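# Short closed characteristics and multiplicity on star-shaped hypersurfaces in $\mathbf R^{2n}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\Sigma\subset\mathbf R^{2n}$ be a smooth compact star-shaped hypersurface, and let $c$ be the symplectic homology capacity of the domain it bounds. We prove that $\Sigma$ carries at least $n$ geometrically distinct closed characteristics if those of action at most $c$ have Conley–Zehnder index at least $n+1$. Nothing is assumed about longer orbits, and degenerate orbits are allowed. If $c$ equals the least action of a closed characteristic, no index condition is needed to obtain two closed characteristics, and there are $n$ when the shortest ones are nondegenerate. Finally, on any star-shaped hypersurface with finitely many closed characteristics, every homologically visible orbit has mean index at least its action divided by $c$. In particular, such an orbit cannot have mean index zero.

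## 1. Introduction and main results

### 1.1. Main results

Let $n\ge2$. Denote by $\mathcal H_{st}(2n)$ the set of smooth compact hypersurfaces $\Sigma\subset\mathbf R^{2n}$ that are strictly star-shaped about the origin. The standard Liouville form restricts to a contact form on $\Sigma$, and the closed characteristics are the closed orbits of its Reeb flow.

We use the word *orbit* for a prime closed characteristic $x$ or any of its iterates $x^m$. The action $A(y)$ of an orbit $y$ is its period. We write $\tilde{\mathcal J}(\Sigma)$ for the set of prime orbits and $A_{\min}(\Sigma)$ for the least action. An orbit of action $A_{\min}(\Sigma)$ is a *systole*.

The multiplicity conjecture states that
$$
{}^{\#}\tilde{\mathcal J}(\Sigma)\ge n\qquad\text{for all }\Sigma\in\mathcal H_{st}(2n).\tag{1.1}
$$
Rabinowitz [Ra] found one closed characteristic. For strictly convex $\Sigma$, Long and Zhu [LZ] found $[n/2]+1$, and $n$ in the nondegenerate case. Çineli, Ginzburg and Gürel [CGG1] proved (1.1) when $\Sigma$ is *dynamically convex*, that is, when every orbit has lower Conley–Zehnder index $\mu_-\ge n+1$. For nondegenerate $\Sigma$, weaker index conditions suffice; see [DLLW] and [FZ]. These results all place a condition on every orbit, however long. For a general $\Sigma$ and $n\ge3$, even a second closed characteristic is unknown [CGG3].

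We show that only the short orbits need to be controlled. For $p$ a prime or $p=0$, let $c_p(\Sigma)$ be the symplectic homology capacity over $\mathbf F_p$, where $\mathbf F_0=\mathbf Q$. Its definition is recalled in §1.3. If $\Sigma$ lies in a ball of radius $R$, then $A_{\min}(\Sigma)\le c_p(\Sigma)\le\pi R^2$.

**Theorem 1.1.** *Let $\Sigma\in\mathcal H_{st}(2n)$. Suppose that, for some $p$,*
$$
\mu_-(y)\ge n+1\quad\text{for every orbit }y\text{ with }A(y)\le c_p(\Sigma).\tag{A}
$$
*Then ${}^{\#}\tilde{\mathcal J}(\Sigma)\ge n$. If $\tilde{\mathcal J}(\Sigma)$ is finite, it contains $n$ orbits with pairwise incommensurable actions. At least $n-1$ of these have irrational mean index, and at least two are elliptic.*

**Corollary 1.1.** *The inequality ${}^{\#}\tilde{\mathcal J}(\Sigma)\ge n$ holds in each of the following cases.*

1. *$\Sigma$ lies in a ball of radius $R$, and every orbit of action at most $\pi R^2$ has $\mu_-\ge n+1$.*
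2. *$\Sigma$ is convex, with curvature allowed to vanish, and every systole passes through a point of positive Gaussian curvature.*
3. *$\Sigma_0$ is strictly convex, $U\subset\mathbf R^{2n}$ is an open neighborhood of the union of its systoles, and $\Sigma$ is sufficiently $C^1$-close to $\Sigma_0$ and has positive definite second fundamental form in $U$.*

Case 3 goes well beyond dynamical convexity. A $C^1$-small change of an irrational ellipsoid near one of its longer orbits can make the index of that orbit arbitrarily negative.

The next theorem has no index hypothesis.

**Theorem 1.2.** *Let $\Sigma\in\mathcal H_{st}(2n)$. Suppose that, for some $p$,*
$$
c_p(\Sigma)=A_{\min}(\Sigma).\tag{B}
$$
*Let $2k$ be the largest algebraic multiplicity of $1$ as an eigenvalue of the linearized return map of a systole. Then*
$$
{}^{\#}\tilde{\mathcal J}(\Sigma)\ge\max\{2,\,n-k\}.
$$
*If the systoles are nondegenerate, all conclusions of Theorem 1.1 hold.*

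Call an orbit $y$ *visible* if its rational equivariant local homology $CH(y)$ is nonzero. Every nondegenerate prime orbit is visible. In the finite case, the behavior of the short orbits propagates to all visible orbits.

**Theorem 1.3.** *Suppose that $\tilde{\mathcal J}(\Sigma)$ is finite and that* (A) *or* (B) *holds. Then the visible orbits have distinct actions. If they are listed by increasing action as $y_1,y_2,\dots$, then $CH(y_i)$ is one-dimensional and lies in degree $n-1+2i$. The ratio $\hat i(y_i)/A(y_i)$ of mean index to action is positive and independent of $i$.*

*If moreover $p=2$ and all orbits are nondegenerate, then $\Sigma$ is dynamically convex.*

The last assertion is a case of the dynamical convexity conjecture of [CGG2]. Our final result applies to every star-shaped hypersurface.

**Theorem 1.4.** *Let $\Sigma\in\mathcal H_{st}(2n)$ and suppose that $\tilde{\mathcal J}(\Sigma)$ is finite. Then every visible orbit $y$ satisfies*
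$$
\hat i(y)\ \ge\ \frac{A(y)}{c_0(\Sigma)}\ >\ 0.\tag{1.2}
$$

Thus a single nondegenerate prime orbit of mean index $\le0$ forces infinitely many closed characteristics, whatever the other orbits are. Negative mean index was excluded in [CGG2] when all orbits are nondegenerate. It has been conjectured that mean index zero cannot occur in the finite case; see [LLX]. Theorem 1.4 proves this for visible orbits, and hence for all nondegenerate hypersurfaces. Long thin ellipsoids show that the right-hand side of (1.2) cannot be multiplied by a constant larger than $2$.

We do not prove (1.1) in general. The case left open is that of short orbits of low index. For example, Theorem 1.2 shows only that a hypersurface with a single closed characteristic would have $c_p\ge2A_{\min}$ for every $p$.

### 1.2. Indices

For an orbit $y$, let $\Phi_y$ be the path in $\mathrm{Sp}(2n-2)$ given by the linearized flow on the contact hyperplanes, in a trivialization that extends over a disc. Let $M_y$ be its endpoint. In the Maslov-type index notation of [LZ] and [Lo], set
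$$
\mu_-(y)=i_1(\Phi_y),\qquad \nu(y)=\dim\ker(M_y-I),\qquad \mu_+(y)=\mu_-(y)+\nu(y).
$$
The index $i(x,1)$ of [LZ] equals $\mu_-(x)-1$.

Let $\hat i(y)$ be the mean index of $\Phi_y$, and let $S^+(y)=S^+_{M_y}(1)\ge0$ be the splitting number at $1$. Let $e(y)$ be the number of eigenvalues of $M_y$ on the unit circle, counted with algebraic multiplicity. The orbit is *elliptic* if $e(y)=2n-2$. We have $\hat i(y^m)=m\,\hat i(y)$ and
$$
\hat i(y)-(n-1)\le\mu_-(y)\le\mu_+(y)\le\hat i(y)+(n-1).\tag{1.3}
$$
An integer $m\ge1$ is *admissible* for $y$ if no eigenvalue $\lambda\neq1$ of $M_y$ satisfies $\lambda^m=1$.

### 1.3. Filtered symplectic homology

We collect the known results that we use. A general reference is [CGG1, §2].

Let $\mathcal S$ be the set of actions of orbits. All action levels below are positive and lie outside $\mathcal S$. For a field $\mathbf F$, let $V^t=V^t(\mathbf F)$ be the symplectic homology, below the level $t$, of the domain bounded by $\Sigma$. Let $V^{(s,t)}$ be the homology of the action window $(s,t)$.

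**(V1)** For $t<A_{\min}$, the space $V^t$ is $\mathbf F$ in degree $n$. We denote it by $V^{0+}$. There are long exact sequences
$$
\cdots\to V^s_q\to V^t_q\to V^{(s,t)}_q\to V^s_{q-1}\to\cdots,
$$
and $V^{(s,t)}=0$ if $(s,t)\cap\mathcal S=\emptyset$. All these groups come from finite free complexes over $\mathbf Z$, so the universal coefficient theorem applies.

**(V2)** The capacity $c_p(\Sigma)$ is the infimum of those $t$ for which $V^{0+}(\mathbf F_p)\to V^t(\mathbf F_p)$ vanishes. It lies in $\mathcal S$, is monotone under inclusion of domains, and is homogeneous of degree two under dilations. By the product structure,
$$
V^s(\mathbf F_p)\to V^t(\mathbf F_p)\quad\text{vanishes whenever }t-s>c_p.\tag{1.4}
$$
This argument is due to Irie; see [GS]. For convex $\Sigma$ one has $c_2=A_{\min}$ by [AK] and [Ir].

**(V3)** For a prime $p$, the Smith inequality $\dim V^{pt}(\mathbf F_p)\ge\dim V^t(\mathbf F_p)$ holds [Se], [SZ]. Its source, the localization theorem, is stated in Section 6.

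Now suppose that $\tilde{\mathcal J}(\Sigma)$ is finite. Every orbit $y$ then has a local symplectic homology $SH(y;\mathbf F)$. Let $HF(y;\mathbf F)$ be the local Floer homology of its return map.

**(L1)** If $(s,t)\cap\mathcal S=\{a\}$, then $V^{(s,t)}=\bigoplus_{A(y)=a}SH(y;\mathbf F)$. The space $SH(y;\mathbf F)$ lies in degrees between $\mu_-(y)$ and $\mu_+(y)+1$.

**(L2)** We have $\dim SH(y;\mathbf F)\le2\dim HF(y;\mathbf F)$, with equality if $y$ is prime [McL], [Fe]. If $m$ is admissible for $y$, then $\dim HF(y^m;\mathbf F)=\dim HF(y;\mathbf F)$ [GG1].

**(L3)** The space $CH(y)$ lies in degrees between $\mu_-(y)$ and $\mu_+(y)$, and
$$
SH_q(y;\mathbf Q)\cong CH_q(y)\oplus CH_{q-1}(y).
$$
The loop rotation operator $\Delta$ has degree one and commutes up to sign with the maps in (V1). On $SH(y;\mathbf Q)$, it sends the first summand isomorphically onto the second and annihilates the second [BO], [GG2], [Fe].

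**(L4)** If $m$ is odd and admissible for $y$, then
$$
CH_{\mu_-(y^m)+j}(y^m)\cong CH_{\mu_-(y)+j}(y)\quad\text{for all }j.
$$
This is the equivariant Gromoll–Meyer theorem; see [GM], and [HHM] together with [Fe].

Two consequences will be used repeatedly. Induction on the number of critical levels gives
$$
\dim V^{(s,t)}_q\le\sum_{s<A(y)<t}\dim SH_q(y;\mathbf F).\tag{1.5}
$$
By (L3) and the universal coefficient theorem, each $SH(y;\mathbf F)$ has Euler characteristic zero. Hence, over every field,
$$
\chi(V^t)=(-1)^n\quad\text{for all }t.\tag{1.6}
$$

### 1.4. Main ideas and outline

We start from an observation in [CGG1], which builds on Shelukhin's use of the Smith inequality [Sh]. In the finite case $\dim V^t(\mathbf F_p)$ is bounded, and it equals its maximum on arbitrarily long intervals. In [CGG1], dynamical convexity is then used to show that this maximum is one, and the $n$ orbits are found at a common index jump. The second step goes back to [LZ]. The conclusions of Theorem 1.3 for dynamically convex $\Sigma$ are also in [CGG1], and the two elliptic orbits in that case are in [CGG3].

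Our first new point is that the maximum can be computed from the short orbits alone. Choose a time $T$ at which all prime orbits nearly close up together, with their elliptic angles returning nearly to zero. By (1.4), each class present just after $T$ dies within a further time $c_p$. The orbits available to kill it repeat the orbits of action at most $c_p$, with an even shift of degree. Under (A), this forces all the classes to have the same parity, and (1.6) leaves only one. Under (B), a comparison with the first critical level gives the same result.

The second new point concerns an interval on which the Smith inequality is an equality. There we show that the degrees of all classes must increase at rate at least $1/c_p$. A visible orbit whose index grows more slowly is incompatible with this.

Section 2 gives the index jump lemma. Section 3 treats the intervals of maximal rank. Section 4 proves that the rank is one, and Section 5 proves the main results. Section 6 states the localization theorem.

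## 2. A common index jump with control of the actions

In Sections 2–4 we assume that $\tilde{\mathcal J}(\Sigma)=\{x_1,\dots,x_r\}$ is finite. Put
$$
A_j=A(x_j),\qquad \sigma_j=\hat i(x_j)/A_j.
$$
Fix an even integer $Q$ divisible by the order of every root of unity that is an eigenvalue of some $M_{x_j}$. An integer prime to $Q$ is odd and is admissible for every orbit.

The following lemma is a variant of [LZ, Theorem 4.3] and of the index recurrence theorem of [CGG1]. It makes no assumption on the signs of the mean indices.

**Lemma 2.1.** *Given $L\in\mathbf N$ and $\varepsilon>0$, there is $\Lambda>0$ with the following property. Every interval of length $\Lambda$ in $(\Lambda,\infty)$ contains a number $T$ for which there are positive multiples $K_j$ of $Q\cdot L!$ and even integers $d_j$ such that, for $1\le j\le r$ and $1\le l\le L$,*
$$
|K_jA_j-T|<\varepsilon,\qquad |d_j-\sigma_jT|<\varepsilon,\qquad |d_j-\hat i(x_j^{K_j})|<\varepsilon,\tag{2.1}
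$$
$$
\mu_-(x_j^{K_j+l})=d_j+\mu_-(x_j^l),\tag{2.2}
$$
$$
\mu_-(x_j^{K_j-l})=d_j-\mu_-(x_j^l)-2S^+(x_j^l),\tag{2.3}
$$
$$
d_j-\tfrac12e(x_j)\le\mu_-(x_j^{K_j})\le\mu_+(x_j^{K_j})\le d_j+\tfrac12e(x_j).\tag{2.4}
$$

*Proof.* Put $P=Q\cdot L!$. Consider the numbers $T/(PA_j)$ and $T\theta/(2\pi A_j)$, where $e^{\sqrt{-1}\theta}$ runs over the eigenvalues of $M_{x_j}$ on the unit circle. By the uniform recurrence of linear flows on tori, the set of $T$ for which all these numbers are within a prescribed distance of integers has bounded gaps.

For such a $T$, let $K_j$ be the multiple of $P$ nearest to $T/A_j$. By taking the prescribed distance small, we make $|K_jA_j-T|$ and all the numbers $|e^{\sqrt{-1}K_j\theta}-1|$ as small as we wish.

Fix $j$ and $l$. Put $y=x_j^l$, $M=M_y$ and $\kappa=K_j/l$. Note that $\kappa$ is a multiple of $Q$. The iteration formula [LZ, Theorem 2.1] reads
$$
\mu_-(y^m)=m\beta+2\sum_{\theta\in(0,2\pi)}\Big\lceil\frac{m\theta}{2\pi}\Big\rceil S^-_M(e^{\sqrt{-1}\theta})-S^+(y)-C,\tag{2.5}
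$$
where
$$
C=\sum_{\theta\in(0,2\pi)}S^-_M(e^{\sqrt{-1}\theta}),\qquad \beta=\mu_-(y)+S^+(y)-C.
$$
Only eigenvalues of $M$ contribute to these sums. For each of them, $\kappa\theta/2\pi$ is very close to an integer $N_\theta$. Therefore
$$
\Big\lceil\frac{(\kappa+1)\theta}{2\pi}\Big\rceil=N_\theta+1,\qquad \Big\lceil\frac{(\kappa-1)\theta}{2\pi}\Big\rceil=N_\theta.
$$

Put $d=\kappa\beta+2\sum_\theta N_\theta S^-_M(e^{\sqrt{-1}\theta})$, which is even. Substituting $m=\kappa\pm1$ in (2.5) gives
$$
\mu_-(y^{\kappa+1})=d+\mu_-(y),\qquad \mu_-(y^{\kappa-1})=d-\mu_-(y)-2S^+(y).
$$
Formula (2.5) also gives $\hat i(y)=\beta+\sum_\theta(\theta/\pi)S^-_M(e^{\sqrt{-1}\theta})$. So $d$ is very close to $\kappa\,\hat i(y)=\hat i(x_j^{K_j})$. In particular, $d$ does not depend on $l$, and we call it $d_j$. This proves (2.1)–(2.3).

Finally, [LZ, Theorem 2.2] states that, for $x=x_j$ and every $m$,
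$$
\nu(x^m)-\tfrac12e(x)\le\mu_-(x^{m+1})-\mu_-(x^m)-\mu_-(x)\le\nu(x)-\nu(x^{m+1})+\tfrac12e(x).
$$
Take $m=K_j$. Since $K_j+1$ is admissible, $\nu(x^{K_j+1})=\nu(x)$. Together with (2.2), this gives (2.4). ∎

Observe that $x_j^{K_j\pm l}$ is the $(K_j/l\pm1)$-th iterate of $x_j^l$, and that $K_j/l\pm1$ is prime to $Q$. Thus (L4) applies to these iterates.

## 3. Intervals of maximal rank

For a prime $p$, put
$$
\rho_p=\sup_t\dim V^t(\mathbf F_p).
$$
Parts (ii) and (iii) of the next lemma are essentially in [CGG1] and [CGG2]. We need the bound to be uniform in $p$.

**Lemma 3.1.**

(i) *We have $c_p\le c_0$ for all sufficiently large primes $p$.*

(ii) *For every $c'>0$ there is a constant $B$ such that $\rho_p\le B$ for all primes $p$ with $c_p<c'$.*

(iii) *For each prime $p$ there are arbitrarily long intervals, arbitrarily far from $0$, on which $\dim V^t(\mathbf F_p)=\rho_p$ for all $t\notin\mathcal S$.*

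*Proof.* (i) The set $\mathcal S$ is discrete. Choose $t>c_0$ with $(c_0,t]\cap\mathcal S=\emptyset$. The generator of $V^{0+}(\mathbf Z)$ has torsion image in $V^t(\mathbf Z)$. This image vanishes modulo every prime $p$ that does not divide its order. For such $p$ we have $c_p\le t$, and hence $c_p\le c_0$.

(ii) The orbit $x_j^m$ is an admissible iterate of $x_j^g$, where $g=\gcd(m,Q)$. There are finitely many orbits $x_j^g$ with $g\mid Q$. For each of them, $\dim HF(x_j^g;\mathbf F)$ is bounded by the number of fixed points of a fixed nondegenerate perturbation of the return map. By (L2), there is a constant $b$ with $\dim SH(y;\mathbf F)\le b$ for all $y$ and $\mathbf F$.

If $t>c'+1$, choose $s\in(t-c'-1,\,t-c')$. By (1.4), $V^t$ injects into $V^{(s,t)}$. An interval of length $c'+1$ contains the actions of at most $r(1+(c'+1)/A_{\min})$ orbits. Hence (1.5) gives
$$
\dim V^t\le1+br\big(1+(c'+1)/A_{\min}\big).
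$$
For $t\le c'+1$, the same bound follows from (V1) and (1.5).

(iii) The supremum is attained on an interval $(a,a')$ disjoint from $\mathcal S$. Since $\mathcal S$ is closed under multiplication by positive integers, we may apply (V3) repeatedly. It follows that the supremum is attained at every level of $(p^la,p^la')\setminus\mathcal S$, for every $l$. ∎

The next lemma shows that the degrees must move upward on such an interval.

**Lemma 3.2.** *Let $p$ be an odd prime and let $c'>c_p$. Let $(a,a')$ be an interval disjoint from $\mathcal S$ on which $\dim V^t(\mathbf F_p)=\rho_p$. For $s\in(pa,pa')\setminus\mathcal S$, let*
$$
\delta_1(s)\le\dots\le\delta_{\rho_p}(s)
$$
*be the degrees of a homogeneous basis of $V^s(\mathbf F_p)$. Then, for $s<s'$ in this set and every $i$,*
$$
\delta_i(s')\ge\delta_i(s)+\Big\lfloor\frac{s'-s}{c'}\Big\rfloor.\tag{3.1}
$$

*Proof.* By (V3), $\dim V^s=\rho_p$ for all the levels in question, so the $\delta_i(s)$ are defined.

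Put $J=\lfloor(s'-s)/c'\rfloor$. If $J\ge1$, choose levels $s=s_0<\dots<s_J=s'$ whose consecutive differences exceed $c_p$. If $J=0$, use only the levels $s$ and $s'$. Apply Theorem 6.1 to these levels. We keep its notation.

Let $t$ be one of the chosen levels. An element of degree $0$ in $\mathcal T^t$ has the form $\sum_jz_je_j$ with $z_j\in C^t_j$. Let $F^k(t)\subset H_0(\mathcal T^t)$ consist of the classes represented by cycles with $z_j=0$ for $j<k$.

For such a cycle, $dz_k=0$. If $z_k=dw$, then subtracting $\pm D(we_k)$ removes the term $z_ke_k$ and changes only terms with $j>k$. Hence
$$
\dim F^k(t)/F^{k+1}(t)\le\dim V^t_k.\tag{3.2}
$$
It follows that $\dim H_0(\mathcal T^t)\le\rho_p$. The same argument gives $\dim H_1(\mathcal T^t)\le\rho_p$.

By Theorem 6.1(ii), the sum of these two dimensions is $2\dim V^{t/p}=2\rho_p$. So equality holds in (3.2) for every $k$, and
$$
\dim F^k(t)=\sum_{q\ge k}\dim V^t_q.\tag{3.3}
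$$

The interval $(s/p,s'/p)$ misses $\mathcal S$. By Theorem 6.1(ii), the quotient $\mathcal T^{s'}/\mathcal T^s$ is acyclic. Thus the map
$$
\iota:H_0(\mathcal T^s)\to H_0(\mathcal T^{s'})
$$
is an isomorphism, and it sends $F^k(s)$ into $F^k(s')$.

When $J\ge1$, each map $V^{s_i}\to V^{s_{i+1}}$ vanishes by (1.4). The leading term $z_k$ of a cycle at level $s_i$ is therefore a $d$-boundary at level $s_{i+1}$, and it can be removed as above. So $F^k(s_i)$ maps into $F^{k+1}(s_{i+1})$.

In all cases, $\iota$ embeds $F^k(s)$ in $F^{k+J}(s')$. By (3.3),
$$
\sum_{q\ge k}\dim V^s_q\le\sum_{q\ge k+J}\dim V^{s'}_q\qquad\text{for every }k.
$$
This is (3.1). ∎

## 4. The rank is one

In this section we assume (A) or (B). If the hypothesis holds for $p=0$, then it holds for all large primes, by Lemma 3.1(i). So we may assume that $p$ is prime. Put $c=c_p$.

Choose $\eta>0$ with
$$
4\eta<A_{\min},\qquad (c,\,c+4\eta]\cap\mathcal S=\emptyset.
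$$
Choose an integer $L$ with $LA_{\min}\ge c$, and a number $\varepsilon<\min\{\eta,\tfrac12\}$. For a large number $T$ given by Lemma 2.1, set
$$
t''=T-c-2\eta,\qquad t_-=T-\eta,\qquad t_+=T+\eta,\qquad t'=T+c+2\eta.
$$
By (2.1), these four levels lie outside $\mathcal S$. The orbits between them are as follows.

- The orbits with action in $(t_-,t_+)$ are $x_1^{K_1},\dots,x_r^{K_r}$.
- The orbits with action in $(t_+,t')$ are the $x_j^{K_j+l}$ with $l\ge1$ and $lA_j\le c$.
- The orbits with action in $(t'',t_-)$ are the $x_j^{K_j-l}$ with $l\ge1$ and $lA_j\le c$.

**Theorem 4.1.** *We have $\dim V^t(\mathbf F_p)=1$ for every $t\notin\mathcal S$.*

*Proof.* By (1.6), it suffices to show that $\rho_p=1$. By Lemmas 2.1 and 3.1(iii), we can choose $T$ arbitrarily large with
$$
\dim V^{t_+}=\dim V^{t'}=\rho_p.
$$
By (1.4), the maps $V^{t''}\to V^{t_+}$ and $V^{t_+}\to V^{t'}$ both vanish.

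*Case* (A). Suppose that $V^{t_+}_q\ne0$. The map $V^{(t_+,t')}_{q+1}\to V^{t_+}_q$ is onto. By (1.5), there are $j$ and $l\ge1$ with $lA_j\le c$ and
$$
SH_{q+1}(x_j^{K_j+l};\mathbf F_p)\ne0.\tag{4.1}
$$
The map $V^{t_+}_q\to V^{(t'',t_+)}_q$ is injective. So there are $h$ and $l'\ge0$ with $l'A_h\le c$ and
$$
SH_q(x_h^{K_h-l'};\mathbf F_p)\ne0.\tag{4.2}
$$

By (L1) and (1.3), both $|q-\sigma_jT|$ and $|q-\sigma_hT|$ are bounded by a constant independent of $T$. For large $T$ this forces $\sigma_h=\sigma_j$. Then $d_h=d_j$ by (2.1). Moreover, (A) and (1.3) give $\hat i(x_j^l)\ge2$, so the common ratio is positive.

From (4.1), (2.2) and (A) we obtain
$$
q+1\ge\mu_-(x_j^{K_j+l})=d_j+\mu_-(x_j^l)\ge d_j+n+1.
$$
From (4.2), (1.3) and $\sigma_h>0$ we obtain
$$
q\le\hat i(x_h^{K_h-l'})+n\le\hat i(x_h^{K_h})+n<d_j+n+1.
$$
Hence $q=d_j+n$, which is congruent to $n$ modulo $2$. So $V^{t_+}$ lies entirely in degrees of the parity of $n$. By (1.6), its dimension is one.

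*Case* (B). The orbits with action in $(t_+,t')$ are now the $x_j^{K_j+1}$ with $A_j=c$. Since $x_j$ is prime and $K_j+1$ is admissible, (L2) gives
$$
\dim SH(x_j^{K_j+1};\mathbf F_p)\le\dim SH(x_j;\mathbf F_p).
$$
Because $V^{t_+}\to V^{t'}$ vanishes, the exact sequence and (1.5) yield
$$
2\rho_p=\dim V^{(t_+,t')}\le\sum_{A_j=c}\dim SH(x_j;\mathbf F_p).
$$
By (L1), the last sum equals $\dim V^{(\eta,\,c+\eta)}$. This is at most $\dim V^\eta+\dim V^{c+\eta}\le1+\rho_p$. Therefore $\rho_p=1$. ∎

By the universal coefficient theorem and (1.6), $V^t(\mathbf Q)$ is also one-dimensional, in the same degree as $V^t(\mathbf F_p)$. Call this degree $\delta(t)$.

**Lemma 4.2.** *Let $a\in\mathcal S$. If no orbit of action $a$ is visible, then $\delta$ does not change at $a$. Otherwise exactly one orbit $y$ of action $a$ is visible, $CH(y)$ is one-dimensional in some degree $h$, and*
$$
\delta(a-)=h-1,\qquad \delta(a+)=h+1.
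$$
*The first visible orbit $y_1$ has action $c$ and degree $n+1$.*

*Proof.* We first work over $\mathbf Q$. If no orbit of action $a$ is visible, then $V^{a-}\to V^{a+}$ is an isomorphism. Otherwise this map vanishes, and we have an exact sequence
$$
0\to V^{a+}\to\bigoplus_{A(y)=a}SH(y;\mathbf Q)\to V^{a-}\to0,
$$
whose second nontrivial map has degree $-1$. By (L3), there is just one visible orbit $y$, and $SH(y;\mathbf Q)$ has one generator in degree $h$ and one in degree $h+1$.

The operator $\Delta$ vanishes on the one-dimensional space $V^{a+}$, but not on the generator of degree $h$. So the image of $V^{a+}$ has degree $h+1$, and $V^{a-}$ has degree $h-1$.

For $t<c$, the map $V^{0+}(\mathbf F_p)\to V^t(\mathbf F_p)$ is nonzero, so $\delta(t)=n$. Thus there is no visible orbit of action less than $c$. At the level $c$, the map over $\mathbf F_p$ vanishes. Hence some orbit $y$ of action $c$ has $SH(y;\mathbf F_p)\neq0$ in degree $\delta(c+)$, and $\dim SH(y;\mathbf F_p)\le2$.

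Under (A), this gives $\delta(c+)\ge n+1$. So $\delta$ changes at $c$, and there is a visible orbit of action $c$.

Under (B), the orbit $y$ is prime, so $\dim HF(y;\mathbf F_p)=1$ by (L2). The Euler characteristic then shows that $HF(y;\mathbf Q)\ne0$. By (L2) and (L3), $y$ is visible.

In both cases the degree of $y_1$ is $\delta(c-)+1=n+1$. ∎

## 5. Proof of the main results

In proving lower bounds for ${}^{\#}\tilde{\mathcal J}(\Sigma)$, we may assume that this number is finite. Until the proof of Theorem 1.4 we keep the notation of Section 4.

**Proof of Theorem 1.3.** Lemma 4.2 gives the assertions about actions and degrees.

If $y$ is visible, then by (L4) so is $y^m$ for every $m\equiv1\pmod Q$. In particular, the differences $A(y_{i+1})-A(y_i)$ are bounded. The degree of $y_i$ is within $n-1$ of $\hat i(y_i)$, and consecutive degrees differ by $2$. The ratios $\hat i(y_i)/A(y_i)$ belong to the finite set $\{\sigma_1,\dots,\sigma_r\}$. It follows that consecutive ratios agree for large $i$.

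Every visible orbit has visible iterates of arbitrarily large action, and these have the same ratio. So all visible orbits have one ratio $\sigma$. Since $y_1$ has degree $n+1$, (1.3) gives $\hat i(y_1)\ge2$. Thus $\sigma>0$.

Suppose now that $p=2$ and that all orbits are nondegenerate. Every orbit $y$ then has $SH(y;\mathbf F_2)$ of dimension two, in degrees $\mu_-(y)$ and $\mu_-(y)+1$. By Theorem 4.1, distinct orbits have distinct actions, and the continuation map over $\mathbf F_2$ vanishes at each level of $\mathcal S$. Hence $y_1$ is the first orbit, and $\mu_-(y_1)=n+1$. For any later orbit $y$, of action $a$, the exact sequence shows that $\delta(a-)+1$ is one of the two degrees above. So $\mu_-(y)\ge\delta(a-)\ge n+2$. ∎

The multiplicity bounds come from the following count. Put
$$
j_1=n+1-\mu_-(y_1).
$$
By (L3), $0\le j_1\le\nu(y_1)$.

**Lemma 5.1.** *Write $y_1=x_1^l$, after renumbering the prime orbits, and put $d=d_1$. Then*
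$$
\delta(t_+)=d+n,\qquad \delta(t_-)=d-n+2\big(j_1-S^+(y_1)\big).
$$
*Consequently, exactly $n-j_1+S^+(y_1)$ of the orbits $x_1^{K_1},\dots,x_r^{K_r}$ are visible.*

*Proof.* By Lemma 4.2, $y_1$ is the only visible orbit of action at most $c$. By (L4), the only visible orbit with action in $(t_+,t')$ is therefore $x_1^{K_1+l}$. Likewise, the only one with action in $(t'',t_-)$ is $x_1^{K_1-l}$.

By (L4), (2.2) and (2.3), their degrees are
$$
\mu_-(x_1^{K_1+l})+j_1=d+n+1,
$$
$$
\mu_-(x_1^{K_1-l})+j_1=d-n-1+2j_1-2S^+(y_1).
$$
Lemma 4.2 now gives the two values of $\delta$. Each visible orbit with action in $(t_-,t_+)$ raises $\delta$ by exactly $2$, which gives the count. ∎

**Proof of Theorem 1.1.** By (A), $j_1=0$. Lemma 5.1 shows that, for each of the $n$ degrees
$$
d-n+1,\ d-n+3,\ \dots,\ d+n-1,
$$
one of the orbits $x_j^{K_j}$ is visible in that degree. These are $n$ orbits with distinct indices $j$, so $r\ge n$.

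If $A_j/A_h$ is rational, then $K_jA_j-K_hA_h$ lies in a fixed discrete subgroup of $\mathbf R$. When $\varepsilon$ is chosen small enough, (2.1) forces this difference to vanish. Visible orbits have distinct actions, so the $n$ prime orbits just found have pairwise incommensurable actions. By Theorem 1.3, their mean indices are $\sigma A_j$ with $\sigma>0$. Hence at most one of these mean indices is rational.

The common ratio $\sigma$ and (2.1) also give $d_j=d$ for these orbits. For the orbit of degree $d+n-1$, (L3) and (2.4) give
$$
d+n-1\le\mu_+(x_j^{K_j})\le d+\tfrac12e(x_j).
$$
For the orbit of degree $d-n+1$, they give
$$
d-n+1\ge\mu_-(x_h^{K_h})\ge d-\tfrac12e(x_h).
$$
So both prime orbits are elliptic. They are distinct because $n\ge2$. ∎

**Proof of Theorem 1.2.** Under (B), the orbit $y_1$ is a systole. By [LZ, Lemma 2.1], $\nu(y_1)-S^+(y_1)$ is at most half the algebraic multiplicity of the eigenvalue $1$ of $M_{y_1}$. Hence Lemma 5.1 gives
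$$
r\ge n-j_1+S^+(y_1)\ge n-\big(\nu(y_1)-S^+(y_1)\big)\ge n-k.
$$
If the systoles are nondegenerate, then $j_1=0$. The proof of Theorem 1.1 then applies unchanged.

It remains to exclude $r=1$. In that case $y_1$ is the unique prime orbit $x$. We have already seen that $\hat i(x)\ge2$. For $m\equiv1\pmod Q$, the iterate $x^m$ is visible, and Theorem 1.3 shows that its degree is at most $n-1+2m$. By (1.3),
$$
m\,\hat i(x)-(n-1)\le n-1+2m.
$$
Letting $m\to\infty$ gives $\hat i(x)=2$.

Thus $CH(x)$ is nonzero in degree $\hat i(x)+n-1$. In other words, the prime orbit $x$ is a symplectically degenerate maximum. Such an orbit forces infinitely many prime orbits, by [GHHM]; see also [FP, Corollary 3]. This contradicts $r=1$. ∎

**Proof of Corollary 1.1.** Case 1 follows from $c_p\le\pi R^2$.

For the other two cases, let $H$ be the gauge function of the domain raised to a power $\alpha\in(1,2)$. Suppose that $H''$ is positive semidefinite along an orbit $y$ and positive definite at some point of $y$. The linear system with coefficient $sH''(y(t))$ has Maslov-type index $n$ for small $s>0$. Its index is nondecreasing in $s$; see [Lo]. Taking $s=1$ gives $\mu_-(y)-1\ge n$.

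In case 2 we have $c_2=A_{\min}$ by (V2). The preceding observation applies to every systole, so (A) holds.

In case 3, let $\Sigma_i\to\Sigma_0$ in the $C^1$ topology. Monotonicity and homogeneity of the capacity give
$$
c_2(\Sigma_i)\to c_2(\Sigma_0)=A_{\min}(\Sigma_0).
$$
The Reeb vector fields converge uniformly. By the Arzelà–Ascoli theorem, any sequence of orbits on $\Sigma_i$ with action at most $c_2(\Sigma_i)$ has a subsequence converging to a systole of $\Sigma_0$. So, for large $i$, all such orbits lie in $U$. The observation above applies to them, and (A) holds. ∎

**Proof of Theorem 1.4.** Neither (A) nor (B) is assumed here. Suppose that $y$ is visible and that
$$
\sigma:=\hat i(y)/A(y)<1/c_0.
$$
Choose $c'>c_0$ with $\sigma<1/c'$. By Lemma 3.1, there is a constant $B$ such that $c_p<c'$ and $\rho_p\le B$ for all large primes $p$. Fix such a prime.

An open interval of length $A_{\min}$ contains at most $r$ points of $\mathcal S$. By Lemma 3.1(iii), there is therefore an interval $(a,a')$, disjoint from $\mathcal S$, such that
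$$
a'-a\ge\frac{A_{\min}}{r+1},\qquad \dim V^t(\mathbf F_p)=\rho_p\ \text{ for }t\in(a,a').
$$
Apply Lemma 3.2, and define
$$
G_i=\big\{s\in(pa,pa')\setminus\mathcal S:\ |\delta_i(s)-\sigma s|\le n+2\big\},\qquad1\le i\le\rho_p.
$$
If $s<s'$ both lie in $G_i$, then (3.1) gives
$$
\frac{s'-s}{c'}-1\le\delta_i(s')-\delta_i(s)\le\sigma(s'-s)+2n+4.
$$
Hence each $G_i$ has diameter at most
$$
D_0=\frac{2n+5}{1/c'-\sigma},
$$
which does not depend on $p$.

Let $z=y^m$ with $m\equiv1\pmod Q$ and $A(z)\in(pa,pa')$. By (L4), $z$ is visible. By the universal coefficient theorem, $SH_q(z;\mathbf F_p)\ne0$ for some $q$. By (L1) and (1.3), $|q-\sigma A(z)|\le n$.

The exact sequence at the level $A(z)$ shows that either $V_q^s\ne0$ just above $A(z)$, or $V^s_{q-1}\ne0$ just below it. Therefore $A(z)$ lies in the closure of some $G_i$.

The numbers $A(z)$ form an arithmetic progression with difference $QA(y)$. Counting its terms in $(pa,pa')$, we obtain
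$$
\frac{p\,A_{\min}}{(r+1)\,QA(y)}-1\ \le\ B\Big(1+\frac{D_0}{QA(y)}\Big).
$$
The right-hand side is independent of $p$, so this fails for large $p$. The contradiction proves (1.2). ∎

## 6. Appendix. The localization theorem

We state the theorem of Shelukhin and Zhao [SZ] in the form used in Lemma 3.2. It extends Seidel's theorem [Se] for $p=2$.

Let $p$ be an odd prime. Give $u$ degree $-2$ and $\vartheta$ degree $-1$. Put $e_{2a}=u^a$ and $e_{2a+1}=u^a\vartheta$ for $a\in\mathbf Z$.

**Theorem 6.1** ([SZ]). *Given finitely many positive levels outside $\mathcal S$, there are nested finite-dimensional graded complexes $(C^s,d)$ over $\mathbf F_p$, one for each level $s$. They compute $V^s(\mathbf F_p)$, and their inclusions induce the continuation maps. The spaces*
$$
\mathcal T^s=C^s\otimes\mathbf F_p[u,u^{-1}]\otimes\Lambda(\vartheta)
$$
*carry a differential $D$ of degree $-1$ with the following properties.*

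(i) *The differential $D$ commutes with $u$ and with the inclusions, and*
$$
D(ze_j)=\pm(dz)e_j+\text{terms involving }e_k\text{ with }k>j.
$$

(ii) *For levels $s<s'$,*
$$
\dim H_0(\mathcal T^s)+\dim H_1(\mathcal T^s)=2\dim V^{s/p}(\mathbf F_p),
$$
$$
\dim H_0(\mathcal T^{s'}/\mathcal T^s)+\dim H_1(\mathcal T^{s'}/\mathcal T^s)=2\dim V^{(s/p,\,s'/p)}(\mathbf F_p).
$$

To obtain this form, take a radial Hamiltonian $H$ whose slope exceeds all the numbers $s/p$, and perturb it slightly. The complexes $C^s$ are action sublevel complexes for the $p$-th iterate of $H$, and $\mathcal T^s$ is the corresponding $\mathbf Z/p$-equivariant Tate complex. Part (i) describes the equivariant differential. Part (ii) is the equivariant pair-of-pants isomorphism in an action window. The period threshold $s$ for the $p$-th iterate corresponds to the threshold $s/p$ for $H$.
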